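# Wild places and the Brauer–Manin obstruction on homogeneous spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linh and Wang proved that the algebraic Brauer–Manin obstruction controls the existence of zero-cycles of given degree on homogeneous spaces of connected linear groups over number fields. We prove that a smaller group suffices: for each prime $p$, one needs only the $p$-primary classes that are constant at every place above $p$. The key is a local theorem: on a homogeneous space over a $p$-adic field, every nonzero $p$-primary Brauer class is nonzero at some closed point. We also obtain the analogue for rational points, when the stabilizer is finite nilpotent and the local degrees exceed an explicit bound. Two examples show the limits of these results.

## 1. Introduction

Let $X$ be a homogeneous space of a connected linear algebraic group $G$ over a number field $k$. Let $H$ be a geometric stabilizer and $X^c$ a smooth compactification. Put $\mathrm{Br}_{\rm nr}(X)=\mathrm{Br}(X^c)$. Let $\mathrm{Br}_{{\rm nr},1}(X)$ be the subgroup of classes that vanish over $\bar k$, and $\mathrm{Br}_0(X)$ the subgroup of constant classes. The quotient $\mathrm{Br}_{\rm nr}(X)/\mathrm{Br}_0(X)$ is finite, and $\mathrm{Pic}(X^c_{\bar k})$ is a lattice [CTS, §14.1].

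### Known results

Harpaz and Wittenberg [HW, Théorème A] proved the following. If a family $(z_v)$ of local zero-cycles is orthogonal to $\mathrm{Br}_{\rm nr}(X)$, then some zero-cycle on $X^c$ is rationally equivalent to $z_v$ at every finite place $v$.

The best known result on existence is due to Linh and Wang [LW, Theorem 1.1]. If a family of local zero-cycles of degree $\delta$ is orthogonal to $\mathrm{Br}_{{\rm nr},1}(X)$, then $X$ has a zero-cycle of degree $\delta$.

For rational points, suppose that $G$ is semisimple and simply connected and that $H$ is finite. Then $X(k)$ is dense in the Brauer–Manin set if $H$ is supersolvable as a group with outer Galois action [HW, Théorème B]. Demeio's preprint [De, Theorem 1.1] extends this to all solvable $H$. Linh [Li, Theorem 1] showed that algebraic classes do not suffice for the Hasse principle: over every number field containing $\mu_p$ there is a counterexample in which $H$ is a $p$-group.

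When $H$ is connected, or $H$ is abelian and $G$ is simply connected, Borovoi [Bo] showed that the everywhere locally constant classes suffice for the Hasse principle.

### New results

For a set $S$ of finite places of $k$, define
$$B_S(X)=\left\{A\in \mathrm{Br}_{\rm nr}(X)\ :\ \begin{array}{l}\text{for every prime }p\text{ and every }v\in S\text{ above }p,\\ \text{the }p\text{-primary component of }A\text{ is constant on }X_{k_v}\end{array}\right\}.$$
Write $B_{\rm w}(X)$ for this group when $S$ is the set of all finite places. A class that is constant over some $k_v$ is algebraic, because $\mathrm{Br}(X_{\bar k})\to\mathrm{Br}(X_{\bar k_v})$ is injective. Hence
$$\mathrm{Br}_0(X)\subseteq B_{\rm w}(X)\subseteq \mathrm{Br}_{{\rm nr},1}(X).$$

**Theorem A.** *Let $X$ be any homogeneous space of a connected linear group over $k$, and let $\delta\in\mathbf Z$. If a family $(z_v)$ of local zero-cycles of degree $\delta$ is orthogonal to $B_{\rm w}(X)$, then $X$ has a zero-cycle $z$ of degree $\delta$.*

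*If $(z_v)$ is orthogonal to $B_S(X)$, then $z$ can be chosen rationally equivalent to $z_v$ on $X^c_{k_v}$ for every finite $v\notin S$.*

**Theorem B.** *Let $K$ be a finite extension of $\mathbf Q_p$, and $X$ a homogeneous space of a connected linear $K$-group. Every nonzero $p$-primary class in $\mathrm{Br}(X)$ is nonzero at some closed point of $X$.*

Applied to constant classes, Theorem B shows that the index of $X$ and the order of $\ker(\mathrm{Br}(K)\to\mathrm{Br}(X))$ have the same $p$-part.

**Theorem C.** *Let $G$ be semisimple and simply connected over $k$, and let $H$ be finite nilpotent of order $\prod p^{n_p}$. Let $S$ be a set of finite places such that*
$$[k_v:\mathbf Q_p]\ge n_p^2+n_p+11\qquad\text{whenever }v\in S\text{ lies above }p.$$
*Then every family in $\prod_vX(k_v)$ orthogonal to $B_S(X)$ can be modified at finitely many places of $S$ so as to become orthogonal to $\mathrm{Br}_{\rm nr}(X)$. By [De], the existence of such a family implies $X(k)\neq\varnothing$.*

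*In particular, if each prime dividing $|H|$ lies below one such place, then the algebraic Brauer–Manin obstruction is the only obstruction to the Hasse principle on $X$.*

This is our only use of [De]. For supersolvable $H$ it can be replaced by [HW].

Call a finite Galois extension $k'/k$ *$p$-good* if some place of $k$ above $p$ has a decomposition group of index prime to $p$ in $\mathrm{Gal}(k'/k)$.

**Corollary D.** *In each of the following cases $B_{\rm w}(X)=\mathrm{Br}_0(X)$, so zero-cycles of every degree on $X$ satisfy the Hasse principle.*

1. *$\mathrm{Pic}(X^c_{\bar k})$ is split by a Galois extension that is $p$-good for every $p$.*
2. *$G$ is semisimple and simply connected, $H$ is finite, and $k_H(\mu_q)/k$ is $p$-good for each prime $p$ dividing $|H^{\rm ab}|$. Here $k_H$ is cut out by the outer Galois action on $H$, and $q>2$ is a power of $p$ killing the Sylow $p$-subgroups of $H$.*

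*Case 2 applies to every finite $H$ with trivial outer action if $k$ is $\mathbf Q$ or a cyclotomic field.*

The gap between $B_{\rm w}$ and $\mathrm{Br}_{{\rm nr},1}$ can be arbitrarily large. Take $k=\mathbf Q$ and trivial outer action in case 2, and suppose that $H^{\rm ab}$ has a direct factor $(\mathbf Z/8)^r$. Wang's class $16\in H^1(\mathbf Q,\mu_8)$ gives $r$ independent algebraic Brauer classes that are constant at almost all places. They are unramified by [Sa, (6.1.4)]. Thus $\mathrm{Br}_{{\rm nr},1}(X)/\mathrm{Br}_0(X)$ contains $(\mathbf Z/2)^r$, while $B_{\rm w}(X)=\mathrm{Br}_0(X)$.

Section 7 shows that Theorem A becomes false if $B_{\rm w}$ is replaced by the locally constant classes. It also shows that Theorem C is false for solvable stabilizers, whatever the degree bound.

The idea of correcting $p$-primary classes at places above $p$ comes from [LW]. The local argument there passes to an extension over which the algebraic classes vanish, so it gives no information about them. We instead retain the Galois action and do not assume a local point. The main tool is Theorem 3.1.

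**Notation.** We write $\Gamma_F$ for an absolute Galois group and $M\{p\}$ for a $p$-primary part. Once $p$ is fixed, $\mu=\mu_{p^\infty}$, $\chi$ is the $p$-adic cyclotomic character, and $N^D=\mathrm{Hom}(N,\mu)$. Recall that $H^2(F,\mu)=\mathrm{Br}(F)\{p\}$. Homomorphisms and cochains on profinite groups are continuous.

## 2. Homogeneous spaces and group extensions

In this section $F$ has characteristic $0$ and $G$ is a connected linear $F$-group.

### 2.1. Springer's extension

We recall the dictionary of [Sp]. Give $G(\bar F)$ the discrete topology. If $X$ is a homogeneous space of $G$, then $G(\bar F)\rtimes\Gamma_F$ acts on $X(\bar F)$. The stabilizer $\mathcal E$ of a point $\bar x$ is open and fits into an exact sequence
$$1\to H(\bar F)\to\mathcal E\to\Gamma_F\to1 .$$
Conversely, consider an open subgroup that surjects onto $\Gamma_F$ and meets $G(\bar F)$ in an algebraic subgroup. By Galois descent it defines a homogeneous space. Inclusions of such subgroups give equivariant $F$-morphisms.

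Suppose that $H$ is finite. Then $G_{\bar F}\to X$, $g\mapsto g\bar x$, is a Galois cover with group $\mathcal E$. It gives a map
$$\iota:H^2(\mathcal E,\mu)\to H^2(X,\mu)\to\mathrm{Br}(X)\{p\}.$$
If $G$ is semisimple and simply connected, $\iota$ is an isomorphism [LA, Proposition 3.2].

For a field extension $L/F$, an *$L$-section* is a homomorphism $\Gamma_L\to\mathcal E$ lifting $\Gamma_L\to\Gamma_F$. A point $x=b\bar x\in X(L)$ gives the $L$-section $s_x(\sigma)=(b^{-1}\sigma(b),\sigma)$, and by functoriality
$$\iota(\alpha)(x)=s_x^*\alpha. \tag{1}$$
The first component of an $L$-section is a $1$-cocycle in $G$. Therefore **every $L$-section comes from an $L$-point if $H^1(L,G)=1$.**

Every profinite extension $\mathcal E$ of $\Gamma_F$ by a finite group $H$ arises from a homogeneous space of some $\mathrm{SL}_N$ [DLA, Corollaire 3.3]. Indeed, choose an open normal subgroup $U$ with $U\cap H=1$, and embed $\mathcal E/U$ in $\mathrm{SL}_N(F)$. Then $\mathcal E$ is an open subgroup of $\mathrm{SL}_N(F)\times\Gamma_F$.

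### 2.2. Two reductions

The first lemma is a version without base point of the reduction in [CGR]. Compare also [DLA].

**Lemma 2.1.** *For every homogeneous space $X$ of $G$, there are a homogeneous space $Y$ of $G$ with finite stabilizers and an $F$-morphism $Y\to X$ such that $\mathrm{Br}(X)\to\mathrm{Br}(Y)$ is injective.*

*Proof.* Since $\mathrm{Br}(X)\subseteq\mathrm{Br}(F(X))$, any morphism to $X$ with a rational section is injective on Brauer groups. Let $\eta$ be the generic point of $X$, and $G_\eta$ its stabilizer, an $F(X)$-group.

First let $T$ be a maximal torus of $H$. By conjugacy of maximal tori, the open subgroup $N_{\mathcal E}(T)$ surjects onto $\Gamma_F$. It defines a morphism $X'\to X$ whose generic fibre parametrizes the maximal tori of $G_\eta$. This fibre has a rational point, since a linear group has a maximal torus over its field of definition. The identity component of $N_H(T)$ is a Cartan subgroup. Replacing $X$ by $X'$, we may thus assume that $H^0$ is solvable.

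Now induct on $\dim H$. If $H^0\neq1$, put $D=[H^0,H^0]$ and $M=H^0/D\ne1$. Then $\mathcal E/D(\bar F)$ is an extension of the profinite group $\Delta=\mathcal E/H^0(\bar F)$ by the divisible discrete module $M(\bar F)$. Its class is torsion, so it comes from $H^2(\Delta,M[n])$ for some $n$. Choose a continuous set-theoretic section whose cocycle takes values in $M[n]$.

For each $r\geq1$, the product of $M[nr]$ with the image of this section is an open subgroup. Its preimage in $\mathcal E$ defines a homogeneous space $X_r\to X$. Since $M[nr]$ is finite, the new stabilizer has identity component $D$. It also surjects onto $\pi_0(H)$.

Let $M_\eta$ be the abelianization of $G_\eta^0$. The generic fibre of $X_r\to X$ is a torsor under $M_\eta/M_\eta[nr]$, which we identify with $M_\eta$ by multiplication by $nr$. The map $X_1\to X_r$ shows that its class is $r$ times the class of the generic fibre of $X_1$. As $H^1(F(X),M_\eta)$ is torsion, some $X_r\to X$ has a rational section. Since $\dim D<\dim H$, induction applies to $X_r$. ∎

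Call $G$ *quasi-trivial* if it is an extension of a quasi-trivial torus $T$ by a group $G'$ that is itself an extension of a simply connected semisimple group by a unipotent group. Every connected linear group is a quotient of a quasi-trivial one [CT2, Proposition-Définition 3.1]. If $G$ is quasi-trivial and $L$ is $p$-adic, then $H^1(L,G)=1$ by Hilbert 90 and Kneser's theorem.

**Lemma 2.2.** *Let $G$ be quasi-trivial, let $X$ have finite stabilizers, and let $A\in\mathrm{Br}(X)\{p\}$. After replacing $G$ by a quasi-trivial finite cover, $A$ lies in the image of $\iota$.*

*Proof.* Let $G_n$ be the pullback of $G\to T$ along multiplication by $n$ on $T$. It is again an extension of $T$ by $G'$. Let $\mathcal E_n$ be the extension attached to its action on $X$.

Over $\mathbf C$, the group $G'$ is connected and has $\pi_1=\pi_2=0$. By the comparison theorem, $H^i(G_{n,\bar F},\mu)=H^i(T_{\bar F},\mu)$ for $i\le2$. The transition map from $G_n$ to $G_{nr}$ on this torsion group is multiplication by $r^i$. Hence $\varinjlim_n H^i(G_{n,\bar F},\mu)=0$ for $i=1,2$.

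The Hochschild–Serre spectral sequence now gives $\varinjlim_n H^2(\mathcal E_n,\mu)=H^2(X,\mu)$. This group surjects onto $\mathrm{Br}(X)\{p\}$ by the Kummer sequence. ∎

### 2.3. Extensions by roots of unity

Let $E$ be a profinite group acting on $\mu$, and $N$ a finite normal subgroup acting trivially. Represent $\alpha\in H^2(E,\mu)$ by an extension $\widetilde E$ of $E$ by $\mu$. The preimage $\widetilde N$ of $N$ is a central extension, and $E$ acts on it by conjugation.

If $\alpha|_N=0$, choose a homomorphic section $j:N\to\widetilde N$ and set
$$a_e(n)={}^e j({}^{e^{-1}}n)\,j(n)^{-1}.$$
This is a $1$-cocycle of $E/N$ with values in $N^D$. Its class $a(\alpha)\in H^1(E/N,N^D)$ vanishes exactly when $j$ can be chosen $E$-equivariant. Passing to $\widetilde E/j(N)$, we see that
$$a(\alpha)=0\iff\alpha\text{ is inflated from }E/N. \tag{2}$$

## 3. Local embedding problems with prescribed invariants

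Let $K$ be a finite extension of $\mathbf Q_p$. For a finite $\Gamma_K$-module $Z$ of $p$-power order we use two theorems of Tate [NSW, 7.2.6 and 7.3.1]. The cup product pairs $H^i(K,Z)$ and $H^{2-i}(K,Z^D)$ perfectly, and $|H^1(K,Z)|\ge|Z|^{[K:\mathbf Q_p]}$.

Suppose that $E$ acts on $\mu$ and that $\rho:\Gamma_K\to E$ is compatible with the actions on $\mu$. Put
$$\lambda_\rho=\mathrm{inv}_K\circ\rho^*:H^2(E,\mu)\to\mathbf Q_p/\mathbf Z_p .$$

**Theorem 3.1.** *Let $E$ be a profinite group acting on $\mu$ and topologically generated by $m$ elements. Let $P$ be a finite normal $p$-subgroup acting trivially on $\mu$. Let $\rho:\Gamma_K\to E/P$ be a surjection compatible with the actions on $\mu$. Assume $[K:\mathbf Q_p]\ge2m+3$.*

*Then every homomorphism $\lambda:H^2(E,\mu)\to\mathbf Q_p/\mathbf Z_p$ with $\lambda\circ\inf=\lambda_\rho$ equals $\lambda_{\rho'}$ for some surjective lift $\rho':\Gamma_K\to E$ of $\rho$.*

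For $p$-groups $E$, the solvability of such embedding problems in large degree was studied by Ishkhanov and Lur'e [IL]. Prescribed invariants for homomorphisms to a constant $p$-group appear in the local flexibility result of [LW]. A topological analogue is the stable classification of surjections from surface groups, due to Livingston and to Dunfield and Thurston [DT].

*Proof.* Suppose that $1\neq Z\subsetneq P$ is normal in $E$. The theorem for $(E/Z,P/Z)$, followed by the theorem for $(E,Z)$, gives it for $(E,P)$. By induction we may therefore assume that $P=Z$ is a minimal nontrivial normal subgroup.

Put $Q=E/Z$ and $r=|Z|$. Then $Z$ is a simple $\mathbf F_p[Q]$-module. As $\rho$ is onto, $Z$ is also a simple $\Gamma_K$-module.

*Step 1: a lift exists.* Let $\epsilon\in H^2(Q,Z)$ be the class of $E$. Its inflation to $E$ is zero. For each $f\in H^0(K,Z^D)=\mathrm{Hom}_Q(Z,\mu)$, we have
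$$\mathrm{inv}_K(f_*\rho^*\epsilon)=\lambda(f_*\inf\epsilon)=0 .$$
By duality $\rho^*\epsilon=0$, so there is a lift $\rho_0$.

All lifts have the form $\rho_z(\sigma)=z_\sigma\rho_0(\sigma)$ with $z\in Z^1(K,Z)$. Cohomologous cocycles give conjugate lifts. Put
$$V=H^1(K,Z),\qquad W=H^2(E,\mu)/\inf H^2(Q,\mu).$$
For $\alpha\in W$ and $z\in V$, the quantities
$$\phi_\alpha(z)=\lambda_{\rho_z}(\alpha)-\lambda_{\rho_0}(\alpha),\qquad\theta(\alpha)=\lambda(\alpha)-\lambda_{\rho_0}(\alpha)$$
are well defined and additive in $\alpha$. We need $z$ such that $\rho_z$ is onto and $\phi_\alpha(z)=\theta(\alpha)$ for all $\alpha$.

*Step 2: the functions $\phi_\alpha$ are quadratic.* Form $\widetilde Z\subset\widetilde E$ as in §2.3, and let $\Gamma_K$ act on $\widetilde Z$ through $\rho_0$. Choose lifts $u_\sigma\in\widetilde Z$ of $z_\sigma$. Multiplying lifts of $\rho_0(\sigma)$ by $u_\sigma$ shows that $\rho_z^*\alpha-\rho_0^*\alpha$ is represented by
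$$\partial u(\sigma,\tau)=u_\sigma\cdot{}^\sigma u_\tau\cdot u_{\sigma\tau}^{-1}.$$

Let $\omega_\alpha:Z\times Z\to\mu$ be the commutator pairing of $\widetilde Z$. If $u'$ lifts a second cocycle $z'$, then moving $u'_\sigma$ past ${}^\sigma u_\tau$ gives
$$\partial(uu')(\sigma,\tau)=\partial u(\sigma,\tau)\,\partial u'(\sigma,\tau)\,\omega_\alpha(z'_\sigma,\sigma z_\tau).$$
We obtain Zarhin's formula [Za]:
$$\phi_\alpha(z+z')-\phi_\alpha(z)-\phi_\alpha(z')=\mathrm{inv}_K(z'\cup_{\omega_\alpha}z). \tag{3}$$

The map $\alpha\mapsto\omega_\alpha$ is a homomorphism $W\to\mathrm{Hom}_Q(Z,Z^D)$. Its target has at most $r$ elements, since one element generates the module $Z$. Let $W_0$ be its kernel.

If $\alpha\in W_0$, then $\widetilde Z$ is abelian. It splits because $\mu$ is divisible. Taking $u_\sigma=j(z_\sigma)$ gives
$$\phi_\alpha(z)=\mathrm{inv}_K(\rho^*a(\alpha)\cup z),$$
so $\phi_\alpha$ is a character of $V$. The map $\rho^*$ is injective on $H^1$, since $\rho$ is onto. By duality and (2), $\phi_\alpha=0$ only if $\alpha=0$ in $W$. It follows that $|W_0|\le|H^1(Q,Z^D)|\le r^m$, and hence $|W|\le r^{m+1}$.

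If $\alpha\notin W_0$, then $\omega_\alpha:Z\to Z^D$ is an isomorphism, by simplicity. By duality, the bilinear form in (3) is then nondegenerate.

*Step 3: counting.* Put $\mathbf e(x)=\exp(2\pi ix)$ and $g_\alpha=\sum_{z\in V}\mathbf e(\phi_\alpha(z))$. Then $g_0=|V|$, and $g_\alpha=0$ for $0\neq\alpha\in W_0$. For $\alpha\notin W_0$, equation (3) gives
$$|g_\alpha|^2=\sum_{z'}\mathbf e(\phi_\alpha(z'))\sum_z\mathbf e\big(\mathrm{inv}_K(z'\cup_{\omega_\alpha}z)\big)=|V|.$$
By orthogonality of the characters of $W$, the number of $z\in V$ with $\lambda_{\rho_z}=\lambda$ is
$$\frac1{|W|}\sum_{\alpha\in W}\mathbf e(-\theta(\alpha))\,g_\alpha\ \ge\ |V|^{1/2}\Big(\frac{|V|^{1/2}}{|W|}-1\Big)\ \ge\ r^m(r^2-r^{3/2})\ >\ r^m .$$
Here we used $|V|\ge r^{2m+3}$ and $r\ge2$.

If $\rho_z$ is not onto, its image meets $Z$ in a proper submodule, hence trivially. Then $\rho_z=s\circ\rho$ for a homomorphic section $s:Q\to E$. There are at most $r^m$ such sections. So one of the lifts counted above is onto. ∎

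**Proposition 3.2.** *Let $\mathcal E$ be a profinite extension of $\Gamma_K$ by a finite group $P$, and let $0\ne\alpha\in H^2(\mathcal E,\mu)$. There are a finite extension $L/K$ and an $L$-section $s$ with $s^*\alpha\neq0$.*

*Proof.* Choose an open normal subgroup $U$ with $U\cap P=1$ such that $\alpha$ comes from $H^2(\mathcal E/U,\mu^U)$. Replace $\mathcal E$ by the preimage of a Sylow $p$-subgroup of $\mathcal E/U$, and replace $\Gamma_K$ by the image of this subgroup. The index is prime to $p$, so $\alpha$ remains nonzero. We may thus assume that $P$ is a $p$-group.

Put $E=\mathcal E/(U\cap\ker\chi)$ and $Q=E/P$. Then $Q$ is a quotient of $\Gamma_K$, we have $\mathcal E=E\times_Q\Gamma_K$, and $\alpha$ is inflated from $E$. Both $E$ and $Q$ have an open subgroup isomorphic to $\mathbf Z_p$. This has three consequences:

- $E$ is topologically generated by finitely many elements, say $m$.
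- Only finitely many primes divide the profinite order of $Q$.
- $H^2(Q,\mu)$ is killed by some $p^a$, by restriction and corestriction.

Choose $\Lambda:H^2(\mathcal E,\mu)\to\mathbf Q_p/\mathbf Z_p$ with $\Lambda(\alpha)\neq0$. Its pullback to $H^2(K,\mu)$ is $c\cdot\mathrm{inv}_K$ for some $c\in\mathbf Z_p$. By the Chinese remainder theorem, we can write $c\equiv p^bu\pmod{p^a}$, where $b\geq0$ and $u\ge2m+3$ is an integer prime to the order of $Q$.

We construct $L/K$ of degree $p^bu$ such that $\Gamma_L\to Q$ is onto. Let $K'/K$ be unramified of degree $u$. Then $\Gamma_{K'}\to Q$ is onto; call its kernel $R$. By local class field theory, $\Gamma_{K'}$ has a quotient $\mathbf Z_p^u$. On the other hand, $\dim\mathrm{Hom}(Q,\mathbf F_p)\le m<u$. So there is a homomorphism $\psi:\Gamma_{K'}\to\mathbf Z_p$ whose reduction modulo $p$ is nontrivial on $R$. Then $\psi(R)=\mathbf Z_p$, and $\Gamma_L=\psi^{-1}(p^b\mathbf Z_p)$ has the required properties.

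Let $\rho:\Gamma_L\to Q$ be the resulting surjection. For $\beta\in H^2(Q,\mu)$,
$$\lambda_\rho(\beta)=[L:K]\,\mathrm{inv}_K(\inf\beta)=c\,\mathrm{inv}_K(\inf\beta)=\Lambda(\inf\beta).$$
Theorem 3.1 over $L$ gives a lift $\rho':\Gamma_L\to E$ with $\lambda_{\rho'}=\Lambda\circ\inf$. The corresponding $L$-section $s$ of $E\times_Q\Gamma_K$ satisfies $\mathrm{inv}_L(s^*\alpha)=\Lambda(\alpha)\ne0$. ∎

## 4. Zero-cycles

**Proof of Theorem B.** Let $0\neq A\in\mathrm{Br}(X)\{p\}$. We may assume that $G$ is quasi-trivial. By Lemma 2.1 we may assume that the stabilizers are finite. By Lemma 2.2 we may assume that $A=\iota(\alpha)$, and necessarily $\alpha\neq0$.

Proposition 3.2 gives a finite extension $L/K$ and an $L$-section $s$ with $s^*\alpha\ne0$. As $H^1(L,G)=1$, this section comes from a point $x\in X(L)$. By (1), $A(x)\ne0$. ∎

**Proof of Theorem A.** It suffices to treat a general set $S$. Put $C=\mathrm{Br}_{\rm nr}(X)/\mathrm{Br}_0(X)$, a finite group. Since all $z_v$ have the same degree, pairing with $(z_v)$ defines a character $\theta$ of $C$.

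Let $I\subseteq\mathrm{Hom}(C,\mathbf Q/\mathbf Z)$ be generated by the pairings with zero-cycles of degree $0$ on the $X_{k_v}$, for $v\in S$. We claim that every $A\in\mathrm{Br}_{\rm nr}(X)$ annihilated by $I$ lies in $B_S(X)$.

Let $v\in S$ lie above $p$, and let $A_p$ be the $p$-primary component of $A$. It is a multiple of $A$. So the homomorphism $z\mapsto\langle z,A_p\rangle_v$ on zero-cycles of $X_{k_v}$ factors through the degree. As $\mathbf Q_p/\mathbf Z_p$ is divisible, there is $b\in\mathrm{Br}(k_v)\{p\}$ such that $A_p-b$ pairs trivially with all these zero-cycles.

For a closed point $x$, the pairing equals $\mathrm{inv}_{k_v(x)}((A_p-b)(x))$. Thus $A_p-b$ vanishes at every closed point. By Theorem B, $A_p=b$ on $X_{k_v}$. This proves the claim.

By hypothesis $\theta$ kills $B_S(X)$. Duality for finite abelian groups therefore gives $\theta\in I$. So we can subtract cycles of degree $0$ at finitely many places of $S$ and make $(z_v)$ orthogonal to $\mathrm{Br}_{\rm nr}(X)$.

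Now [HW, Théorème A] gives the required cycle on $X^c$. The moving lemma [CT1, p. 599] gives a rationally equivalent cycle supported on $X$. ∎

## 5. Rational points

In this section $G$ is semisimple and simply connected, and $H$ is finite. We identify $\mathrm{Br}(X)\{p\}$ with $H^2(\mathcal E,\mu)$. The following necessary condition for being unramified is of a known type; see [LA].

**Lemma 5.1.** *Let $X$ be defined over a field $F$ of characteristic $0$, and let $\alpha\in H^2(\mathcal E,\mu)$ be unramified. Let $h\in H$ satisfy $h^q=1$, where $q>2$ is a power of $p$. Let $\sigma\in\Gamma_F$ fix $\mu_q$, and let $s:\overline{\langle\sigma\rangle}\to\mathcal E$ be a homomorphic section such that $s(\sigma)$ commutes with $h$. Then ${}^{s(\sigma)}\tilde h=\tilde h^{\chi(\sigma)}$ for every lift $\tilde h\in\widetilde H$ of $h$.*

*Proof.* The fixed field $F'$ of $\sigma$ contains $\mu_q$, so it is not formally real. Hence $\Gamma_{F'}=\overline{\langle\sigma\rangle}$ is torsion-free and procyclic, and has cohomological dimension at most $1$.

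Put $L=F'((t))$, so that $\Gamma_L=\widehat{\mathbf Z}(1)\rtimes\Gamma_{F'}$. Let $\tau$ generate $\mathbf Z_p(1)$. There is an $L$-section $f$ that agrees with $s$ on $\Gamma_{F'}$, sends $\tau$ to $h$, and kills the prime-to-$p$ inertia.

A simply connected semisimple group has trivial $H^1$ over a complete discretely valued field whose residue field is perfect of cohomological dimension at most $1$ [BT, Théorème 4.7]. So $f$ comes from a point $x\in X(L)$. This point extends to $X^c(F'[[t]])$, and $\mathrm{Br}(F'[[t]])=\mathrm{Br}(F')=0$. By (1), $f^*\alpha=0$.

Thus $f$ lifts to a homomorphism $\tilde f:\Gamma_L\to\widetilde{\mathcal E}$. The relation $\sigma\tau\sigma^{-1}=\tau^{\chi(\sigma)}$ proves the assertion for $\tilde h=\tilde f(\tau)$. Any other lift differs from this one by an element of $\mu$, on which $\sigma$ acts through $\chi$. ∎

**Proposition 5.2.** *Let $X$ be defined over a finite extension $K$ of $\mathbf Q_p$, and let $x_0\in X(K)$. Suppose that the stabilizer of $x_0$ has a $\Gamma_K$-stable Sylow $p$-subgroup $P$ of order $p^n$, and that $[K:\mathbf Q_p]\ge n^2+n+11$. Then for every homomorphism $\theta:\mathrm{Br}_{\rm nr}(X)/\mathrm{Br}_0(X)\to\mathbf Q_p/\mathbf Z_p$ there is $x\in X(K)$ with*
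$$\mathrm{inv}_K\big(A(x)-A(x_0)\big)=\theta(A)\qquad\text{for all }A\in\mathrm{Br}_{\rm nr}(X).$$

*Proof.* With base point $x_0$ we have $\mathcal E=H\rtimes\Gamma_K$. The subgroup $\mathcal E'=P\rtimes\Gamma_K$ has index prime to $p$. Let $Q$ be the image of $\Gamma_K$ in $\mathrm{Aut}(P)\times\mathrm{Aut}(\mu)$, and put $E=P\rtimes Q$.

We first bound the number of generators of $E$. A $p$-subgroup of $\mathrm{Aut}(P)$ preserves a chain $1=P_0\subset\dots\subset P_n=P$ of normal subgroups with quotients of order $p$. It acts trivially on these quotients. An automorphism in this subgroup is determined by the images of chosen elements $g_i\in P_i\setminus P_{i-1}$, and these images lie in $g_iP_{i-1}$. So the subgroup has order at most $p^{n(n-1)/2}$.

Closed subgroups of $\mathbf Z_p^\times$ need at most two generators. Hence the image of wild inertia in $Q$ needs at most $n(n-1)/2+2$. The tame quotient needs at most two, and $P$ at most $n$. So $E$ is generated by $m=n(n+1)/2+4$ elements, and $2m+3=n^2+n+11$.

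Let $B$ be the group of $p$-primary unramified classes that vanish at $x_0$. Restriction embeds $B$ in $H^2(\mathcal E',\mu)$. For $\alpha\in B$, the corresponding extension of $\mathcal E'$ splits over $\Gamma_K$, so it has the form $\widetilde P\rtimes\Gamma_K$. By Lemma 5.1, $\ker(\Gamma_K\to Q)$ acts trivially on $\widetilde P$. The extension is therefore pulled back from $\widetilde P\rtimes Q$. Thus every element of $B$ is inflated from $E$.

Inside $H^2(\mathcal E',\mu)$, the subgroups $H^2(K,\mu)$ and $B$ meet trivially. Extend $\mathrm{inv}_K\oplus\theta|_B$ to a homomorphism $\Lambda:H^2(\mathcal E',\mu)\to\mathbf Q_p/\mathbf Z_p$. Apply Theorem 3.1 to $\Gamma_K\to Q$ and to the pullback of $\Lambda$ to $H^2(E,\mu)$. We obtain a $K$-section $s$ of $\mathcal E'=E\times_Q\Gamma_K$ with $\mathrm{inv}_K(s^*\alpha)=\theta(\alpha)$ for all $\alpha\in B$.

As $H^1(K,G)=1$, the section $s$ comes from a point $x\in X(K)$. This proves the formula for $p$-primary $A$.

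Finally, let $\ell\neq p$. Since $P$ is a $p$-group, $H^2(\mathcal E',\mu_{\ell^\infty})=H^2(K,\mu_{\ell^\infty})$. The sections of $x$ and $x_0$ both take values in $\mathcal E'$. So both sides of the formula vanish for $\ell$-primary $A$. ∎

**Proof of Theorem C.** Let $(x_v)$ be orthogonal to $B_S(X)$. It defines a character $\theta$ of $C=\mathrm{Br}_{\rm nr}(X)/\mathrm{Br}_0(X)$.

For $v\in S$ above $p$, let $I_v$ be the group of characters of $C$ induced by homomorphisms
$$\mathrm{Br}_{\rm nr}(X_{k_v})/\mathrm{Br}_0(X_{k_v})\to\mathbf Q_p/\mathbf Z_p.$$
By definition, the annihilator of $\sum_{v\in S}I_v$ is $B_S(X)/\mathrm{Br}_0(X)$. So $\theta$ is a finite sum of characters $\theta_v\in I_v$.

As $H$ is nilpotent, its Sylow subgroups are characteristic, hence Galois-stable. Proposition 5.2 lets us replace $x_v$ by a point whose contribution differs by $-\theta_v$. The new family is orthogonal to $\mathrm{Br}_{\rm nr}(X)$, and [De, Theorem 1.1] gives a rational point.

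If $p\nmid|H|$, then $H^2(\mathcal E,\mu)=H^2(k,\mu)$, so all $p$-primary classes are constant. Therefore $B_S(X)\subseteq\mathrm{Br}_{{\rm nr},1}(X)$ once $S$ contains a place above each prime dividing $|H|$. This gives the last assertion. ∎

## 6. Hasse principles

**Lemma 6.1.** *Let $G$ be semisimple and simply connected, let $H$ be finite, and put $k'=k_H(\mu_q)$ as in Corollary D. For $\alpha\in\mathrm{Br}_{{\rm nr},1}(X)\{p\}$, the class $a(\alpha)\in H^1(k,H^D)$ of §2.3 lies in $H^1(k'/k,H^D)$.*

*Proof.* Since $\alpha$ is algebraic, $\alpha|_H=0$. Choose a splitting $j:H\to\widetilde H$. The group $\Gamma_{k'}$ acts trivially on $H^D$.

Let $\sigma\in\Gamma_{k'}$. As in Lemma 5.1, $\overline{\langle\sigma\rangle}$ has cohomological dimension at most $1$, so it is projective. The centralizer of $H$ in $\mathcal E$ surjects onto $\Gamma_{k_H}$. Hence there is a section $s$ over $\overline{\langle\sigma\rangle}$ that centralizes $H$.

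By Lemma 5.1, $s(\sigma)$ fixes $j(h)$ whenever $h$ has $p$-power order. So the character $a_\sigma:H\to\mu$ is trivial on a Sylow $p$-subgroup, and is therefore trivial. ∎

**Proof of Corollary D.** Let $A\in B_{\rm w}(X)\{p\}$. In both cases $A$ determines a $p$-primary class $a\in H^1(k'/k,M)$, with $k'/k$ a $p$-good extension, such that $a=0$ if and only if $A$ is constant. In case 1, take $M=\mathrm{Pic}(X^c_{\bar k})$ and use the Hochschild–Serre spectral sequence. In case 2, take $M=H^D$ and use Lemma 6.1 and (2). If $p\nmid|H^{\rm ab}|$, then $H^D=0$ and there is nothing to prove.

Both constructions commute with localization. Since $A$ is constant above $p$ and inflation is injective on $H^1$, the class $a$ vanishes on each decomposition group above $p$. One of these has index prime to $p$, so $a=0$. Thus $B_{\rm w}(X)=\mathrm{Br}_0(X)$, and Theorem A applies.

Finally, if $k$ is $\mathbf Q$ or cyclotomic, then $k(\mu_q)/k$ is totally ramified above $p$. ∎

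## 7. Two examples

Both examples encode cup-product equations in central extensions, a method of Borovoi and Kunyavskii also used in [Li].

**Proposition 7.1.** *There is a homogeneous space $X$ of some $\mathrm{SL}_N$ over $\mathbf Q$, with stabilizer of order $2^7$, such that:*

- *$X$ has points over all completions;*
- *every Brauer class that is constant at almost all places is constant;*
- *$X$ has no zero-cycle of odd degree.*

*Proof.* Let $a$ be the quadratic character of $\mathbf Q(\sqrt{17})$. The quaternion class $\beta=(17,3)$ is ramified exactly at $3$ and $17$. Let $\gamma\in\mathrm{Br}(\mathbf Q)[2]$ be ramified exactly at $2$ and $17$.

Let $x,y,z$ be the coordinate characters of $(\mathbf Z/2)^3$. Let $\mathcal E$ be the central extension of $\Gamma_{\mathbf Q}\times(\mathbf Z/2)^3$ by $(\mathbf Z/2)^4$ with class
$$(a\cup z,\quad a\cup x+y\cup z,\quad a\cup y+\beta,\quad x\cup z+\gamma).$$
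By §2.1, $\mathcal E$ defines a homogeneous space $X$. It has an $L$-point if and only if there are $x,y,z\in L^\times$ with
$$(17,z)=0,\qquad(17,x)=(y,z),\qquad(17,y)=\beta,\qquad(x,z)=\gamma. \tag{4}$$
Local solutions are $(-1,1,-1)$ at $2$, $(1,3,1)$ at $3$, $(3,3,17)$ at $17$, and $(1,1,1)$ elsewhere.

We have $H^{\rm ab}\cong(\mathbf Z/2)^5$, and the outer action is trivial over $\mathbf Q(\sqrt{17})$. So $H^D$ is split by a cyclic extension. By Chebotarev's theorem, a class in $H^1(\mathbf Q,H^D)$ that vanishes at almost all places is zero. With (2), this proves the second assertion.

Suppose that (4) has a solution over a number field $L$ of odd degree. Put $A=(17,x)=(y,z)$, and let $w$ be a place of $L$. If $17$ is a square in $L_w$, then $A_w=\beta_w=0$.

Otherwise $w$ is finite of odd residue characteristic, so $L_w^\times/L_w^{\times2}$ has order $4$. Since $(17,17)=(17,-1)=0$, the first equation forces $z\in\{1,17\}$ modulo squares. If $z=1$, then $A_w=\gamma_w=0$. If $z=17$, then $A_w=\beta_w=\gamma_w$.

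In all cases, $A_w\neq0$ exactly when both $\beta_w$ and $\gamma_w$ are nonzero. This happens exactly when $w\mid17$ and $[L_w:\mathbf Q_{17}]$ is odd. The number of such places is odd, contradicting reciprocity. ∎

In particular, Theorem B does not extend to classes of order prime to $p$. If it did, the proof of Theorem A would show that the locally constant classes suffice.

**Proposition 7.2.** *There is a solvable group $H$ of order $2^3\cdot3^8$ with the following property. Over every number field $k$ containing $\mu_3$, some homogeneous space $X$ of a group $\mathrm{SL}_N$ with stabilizer $H$ has points over all completions, has $\mathrm{Br}_{{\rm nr},1}(X)=\mathrm{Br}_0(X)$, and has no rational point.*

*Proof.* Identify $\mu_3$ with $\mathbf Z/3$, and regard local invariants of order dividing $3$ as elements of $\mathbf F_3$. Choose distinct finite places $v_0,v_1,v_2$ not above $3$. Let $\beta\in\mathrm{Br}(k)[3]$ have invariants $1,-1$ at $v_0,v_1$. Let $\gamma\in\mathrm{Br}(k)[3]$ have invariants $1,-1$ at $v_0,v_2$. All their other invariants are zero. Choose $\epsilon\in\mathrm{Br}(k)[2]$ that is nonzero at every place above $3$ and zero at $v_0,v_1,v_2$.

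Put $J=A_4\times(\mathbf Z/3)^3$. Let $x_1:A_4\to\mathbf Z/3$ be a surjection, with kernel $V_4$, and let $x_2,x_3,x_4$ be the other coordinates. Let $\kappa\in H^2(A_4,\mathbf Z/2)$ be the class of $\mathrm{SL}_2(\mathbf F_3)$. Let $\mathcal E$ be the central extension of $\Gamma_k\times J$ by $\mathbf Z/2\times(\mathbf Z/3)^4$ with class
$$(\kappa-\epsilon,\quad x_1\cup x_2-x_3\cup x_4,\quad x_1\cup x_3-\beta,\quad x_2\cup x_4-\gamma,\quad x_1\cup x_4).$$
The associated space $X$ has an $L$-point if and only if some homomorphism $\Gamma_L\to J$ makes these five classes vanish.

*The Brauer group.* The stabilizer is $H=Q_8\rtimes P$, where $P$ has order $3^8$, and it does not depend on $k$. The group $P$ has exponent $3$, because the classes $x_i\cup x_j$ vanish on subgroups of order $3$. The outer action is trivial, and $H^{\rm ab}$ is a $3$-group. Lemma 6.1 with $q=3$, together with (2), gives $\mathrm{Br}_{{\rm nr},1}(X)=\mathrm{Br}_0(X)$.

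*Local points.* For finite $v\nmid3$, the cup product makes $H^1(k_v,\mathbf Z/3)$ a symplectic plane. Choose a basis $e,f$ with $\langle e,f\rangle=1$. At $v_0,v_1,v_2$, take $(x_1,\dots,x_4)$ equal to
$$(e,f,f,-e),\qquad(f,0,e,0),\qquad(0,f,0,e)$$
respectively, with values in a Sylow $3$-subgroup of $J$. At the other places with $\epsilon_v=0$, take the trivial homomorphism.

If $\epsilon_v\ne0$, use the homomorphism to $V_4$ given by two square classes $a,b$. It pulls $\kappa$ back to $(a,-1)+(a,b)+(b,-1)$. This can be made nonzero. If $-1$ is a square, choose $(a,b)\neq0$. Otherwise choose $a=1$ and $(b,-1)\ne0$.

*No global point.* Suppose that $\Gamma_k\to J$ is a solution, and let $\lambda_v\in\mathbf F_3$ be the invariant of $x_1\cup x_2$ at $v$.

Let $v\mid3$. The group $A_4$ has no nontrivial normal $3$-subgroup and is not metacyclic, so it is not a quotient of $\Gamma_{k_v}$. The image of $\Gamma_{k_v}$ in $A_4$ has even order, since $\epsilon_v\neq0$. Hence it lies in $V_4$. So $x_1$ vanishes at $v$, and $\lambda_v=0$.

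For finite $v\nmid3$, any four vectors in a symplectic plane satisfy
$$\langle x_1,x_2\rangle\langle x_3,x_4\rangle-\langle x_1,x_3\rangle\langle x_2,x_4\rangle+\langle x_1,x_4\rangle\langle x_2,x_3\rangle=0.$$
Hence $\lambda_v^2=\mathrm{inv}_v(\beta)\,\mathrm{inv}_v(\gamma)$. So $\lambda_v\neq0$ exactly at $v=v_0$, contradicting reciprocity. ∎

Thus "nilpotent" cannot be replaced by "solvable" in Theorem C. Linh's examples [Li] show that some degree bound growing with $n_p$ is necessary. We do not claim that $n_p^2+n_p+11$ is optimal.

## References

- [Bo] M. Borovoi, *The Brauer–Manin obstructions for homogeneous spaces with connected or abelian stabilizer*, J. reine angew. Math. 473 (1996).
- [BT] F. Bruhat, J. Tits, *Groupes algébriques sur un corps local, Chapitre III*, J. Fac. Sci. Univ. Tokyo 34 (1987).
- [CGR] V. Chernousov, P. Gille, Z. Reichstein, *Resolving G-torsors by abelian base extensions*, J. Algebra 296 (2006).
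- [CT1] J.-L. Colliot-Thélène, *Un théorème de finitude pour le groupe de Chow des zéro-cycles d'un groupe algébrique linéaire sur un corps p-adique*, Invent. Math. 159 (2005).
- [CT2] J.-L. Colliot-Thélène, *Résolutions flasques des groupes linéaires connexes*, J. reine angew. Math. 618 (2008).
- [CTS] J.-L. Colliot-Thélène, A. Skorobogatov, *The Brauer–Grothendieck group*, Springer, 2021.
- [De] J. L. Demeio, *Solvable descent and the Grunwald problem for solvable groups*, arXiv:2604.18099.
- [DLA] C. Demarche, G. Lucchini Arteche, *Le principe de Hasse pour les espaces homogènes : réduction au cas des stabilisateurs finis*, Compos. Math. 155 (2019).
- [DT] N. Dunfield, W. Thurston, *Finite covers of random 3-manifolds*, Invent. Math. 166 (2006).
- [HW] Y. Harpaz, O. Wittenberg, *Zéro-cycles sur les espaces homogènes et problème de Galois inverse*, J. Amer. Math. Soc. 33 (2020).
- [IL] V. V. Ishkhanov, B. B. Lur'e, *Embedding problem with nonabelian kernel for local fields*, J. Math. Sci. 161 (2009).
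- [LA] G. Lucchini Arteche, *The unramified Brauer group of homogeneous spaces with finite stabilizer*, Trans. Amer. Math. Soc. 372 (2019).
- [Li] Nguyễn Mạnh Linh, *Homogeneous spaces with transcendental Brauer–Manin obstruction to the Hasse principle*, arXiv:2606.09214.
- [LW] Nguyễn Mạnh Linh, T. Wang, *Zero-cycles and the algebraic Brauer–Manin obstruction on homogeneous spaces*, arXiv:2611.39009.
- [NSW] J. Neukirch, A. Schmidt, K. Wingberg, *Cohomology of number fields*, 2nd ed., Springer, 2008.
- [Sa] J.-J. Sansuc, *Groupe de Brauer et arithmétique des groupes algébriques linéaires sur un corps de nombres*, J. reine angew. Math. 327 (1981).
- [Sp] T. A. Springer, *Nonabelian H² in Galois cohomology*, Proc. Sympos. Pure Math. 9 (1966).
- [Za] Yu. G. Zarhin, *Noncommutative cohomology and Mumford groups*, Math. Notes 15 (1974).
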